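\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Sharp lattice point estimates via volume minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We find the optimal lower bound for the first nontrivial term in the lattice point count of a $\Q$-Gorenstein cone, for every direction of the cutting hyperplane and with no smoothness assumption. We also find the optimal bound for the corresponding Ehrhart coefficient of an arbitrary reflexive polytope, which proves a conjecture of Douai. The proofs use log-concavity, Knothe's map and Minkowski's convex body theorem in place of Einstein metrics.

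\section{Introduction}

Let $P\subset\R^n$ be a reflexive polytope with Ehrhart polynomial
$$L_P(k)=\#(kP\cap\Z^n)=\sum_{i=0}^n a_ik^i .$$
We have $a_n=\Vol(P)$ and $a_{n-1}=\frac n2\Vol(P)$, so $a_{n-2}$ is the first coefficient that the volume does not determine. Call $P$ \emph{balanced} if its barycenter is the origin. For a balanced Delzant $P$, the K\"ahler--Einstein metric of the associated toric manifold and Yau's Chern number inequality give
\begin{equation}\label{balanced}
a_{n-2}\ge\frac{n(n-1)(3n+2)}{24(n+1)}\Vol(P).
\end{equation}

Leung and Ma \cite{LM} removed the balancing condition by passing to cones and tilting the counting hyperplane. Let $M$ be a lattice of rank $n+1\ge3$, let $C^\vee\subset M_\R$ be a $\Q$-Gorenstein cone (Definition \ref{defcone}), and let $\xi$ be a primitive vector in the interior of the dual cone $C$. Put $\Delta_\xi=\{x\in C^\vee\mid \xi(x)\le1\}$ and
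$$n_\xi(k)=\#(k\Delta_\xi\cap M)=b_{n+1}k^{n+1}+b_nk^n+b_{n-1}k^{n-1}+O(k^{n-2}).$$
Using the Sasaki--Einstein metrics of Futaki--Ono--Wang \cite{FOW}, they bound $b_{n-1}$ from below by an orbifold term plus $c_{q,n}\Vol(\Delta_\xi)$, where $q=q(\xi)$ is as in Definition \ref{defcone} and
$$c_{q,n}=\frac n{24}\big[q^2(3n+2)+2(3q+1)(n+1)\big].$$
They need two hypotheses. The cone must be smooth away from its apex. The direction of $\xi$ must be that of the minimizer $\xi_c$ of the normalized volume $\widehat V(\xi)=q(\xi)^{n+1}\Vol(\Delta_\xi)$ or, when $\xi_c$ is irrational, lie in an unspecified neighborhood of it.

We remove both hypotheses. Define $\theta\in(0,1]$ by
\begin{equation}\label{theta}
\theta^n(n+1-n\theta)=\widehat V(\xi_c)/\widehat V(\xi).
\end{equation}
Let $\ell_1,\dots,\ell_N$ be the primitive inward normals of $C^\vee$, and put
$$H_i=\Delta_\xi\cap\ell_i^\perp,\qquad p_i=\frac{\Vol(H_i)}{(n+1)\Vol(\Delta_\xi)}.$$
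The volume of a face is always normalized by the lattice parallel to it.

\begin{mtheorem}\label{main1}
For every $\Q$-Gorenstein cone $C^\vee$ and every primitive $\xi\in\operatorname{int}C$, we have $b_{n+1}=\Vol(\Delta_\xi)$, $b_n=\frac{1+q}2(n+1)\Vol(\Delta_\xi)$ and
\begin{align*}
b_{n-1}-R_{orb}(k)&\ge\frac{n(n+1)}{24}\Big(3q^2+6q+2-\sum_ip_i^2\Big)\Vol(\Delta_\xi)\\
&\ge\Big(c_{q,n}-\frac{n^2q^2}{24}(1-\theta)^2\Big)\Vol(\Delta_\xi).
\end{align*}
The first inequality is an equality if and only if the cone is simplicial. Both are equalities if and only if the cone is simplicial and, after renumbering, $\xi$ is a multiple of $\theta(\ell_1+\dots+\ell_n)+(n+1-n\theta)\ell_{n+1}$.
\end{mtheorem}

Here $R_{orb}(k)$ is the explicit sum \eqref{Rorb} over the singular faces of codimension two. Every rational $\theta\in(0,1]$ occurs with equality on the standard orthant, so the correction term is optimal.

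Our second theorem answers the original question about polytopes, with no tilting. Let $s_1=2$, $s_{i+1}=s_1\cdots s_i+1$ be Sylvester's sequence $2,3,7,43,\dots$.

\begin{mtheorem}\label{main2}
Let $n\ge4$ and $t=s_n-1$. Every reflexive polytope $P\subset\R^n$ satisfies
$$a_{n-2}\ge\frac{n(n-1)}{24}\Big(3-\sum_{i=1}^{n-1}\frac1{s_i^2}+\frac1{t^2}\Big)\Vol(P).$$
Equality holds if and only if $P$ is lattice equivalent to the simplex
$$\operatorname{conv}(s_1e_1,\dots,s_{n-1}e_{n-1},\,te_n,\,-te_n).$$
\end{mtheorem}

\begin{remark}
The Chern number inequality behind \eqref{balanced} has been extended to K-semistable log pairs and singular Fano varieties \cite{Li,GKP,DGP}. The strongest version we know is due to Hisamoto and Iwai \cite{HI}: a klt Fano variety with delta invariant $\delta\le1$ satisfies
$$\big(2(n+1)\widehat c_2-nc_1^2\big)c_1^{n-2}\ge-n(1-\delta)^2c_1^n .$$
For toric varieties, Main Theorem \ref{main1} replaces $\delta$ by $\theta$. We prove that $\theta\ge\delta$, with strict inequality for every toric Fano manifold having $\delta<1$ (Proposition \ref{delta}). We make no claim about non-toric varieties.
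\end{remark}

\begin{remark}
Let $V_P$ be the variance of the $h^*$-vector of a reflexive polytope. Expanding $L_P(k)=\sum h_i^*\binom{k+n-i}n$ gives
$$a_{n-2}=\tfrac{n(n-1)}{24}(2+12V_P-n)\Vol(P).$$
Douai \cite{Dou} proves $V_P\ge n/12$ for $n\le4$, and shows that $r_n=\min_P(V_P-n/12)$ equals $1/18$ for $n=2,3$. He conjectures that $r_n$ is positive and weakly decreasing, and that for $n\ge4$ it is attained by the reflexive polytope of largest volume, which is the simplex above \cite{BKN}. He also suggests the uniform bound $r_n\ge1/20$. Main Theorem \ref{main2} proves these statements, since $\sum_i s_i^{-2}<0.383$.
\end{remark}

\begin{remark}
One might hope that \eqref{balanced} extends to a comparison of the whole polynomial $L_P(k)/\Vol(P)$ with that of projective space. This is false, even for Delzant polytopes; see \S5.
\end{remark}

Main Theorem \ref{main1} is proved in \S2, apart from the computation of the coefficients, which is done in \S3. Main Theorem \ref{main2} is proved in \S4. The appendix collects some standard inequalities.

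\section{Proof of the theorem for cones}

\begin{defin}\label{defcone}
A pointed, full-dimensional rational cone $C^\vee\subset M_\R$ is \emph{$\Q$-Gorenstein} if there is $u\in M_\Q$ with $\ell_i(u)=1$ for all $i$. We put $q=\xi(u)$.
\end{defin}

For any real $\xi\in\operatorname{int}C$, let
$$V(\xi)=\int_{C^\vee}e^{-\xi}=(n+1)!\Vol(\Delta_\xi),$$
and let $X$ be a random point of $C^\vee$ with density $e^{-\xi}/V(\xi)$. Then $\E\,\xi(X)=n+1$. Put $\beta_i=\E\,\ell_i(X)$. The density $f_i$ of $\ell_i(X)$ satisfies $f_i(0)=p_i$, and we define
$$p_{ii}=-f_i'(0^+),\qquad Q=\sum_ip_{ii}.$$

Call a face of codimension two a \emph{ridge}. If the $i$th and $j$th facets meet in a ridge, let $m_{ij}$ be the index of $(\ell_i,\ell_j)(M)$ in $\Z^2$, and let
$$p_{ij}=\frac{\Vol(H_i\cap H_j)}{n(n+1)\,m_{ij}\Vol(\Delta_\xi)}.$$
This is the value at $(0,0)$ of the joint density of $\ell_i(X)$ and $\ell_j(X)$. For all other pairs $i\ne j$, put $p_{ij}=0$.

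\begin{lemma}\label{basic}
We have
\begin{equation}\label{rel}
\sum_ip_i\ell_i=\xi,\qquad\sum_jp_{ij}\ell_j=p_i\xi ,
\end{equation}
and so $\sum_ip_i=q$ and $\sum_jp_{ij}=qp_i$. Moreover
$$p_i\beta_i\le1,\qquad p_{ii}\le p_i^2 .$$
The last inequality is an equality for all $i$ if and only if the cone is simplicial.
\end{lemma}

\begin{proof}
The first identity is the divergence theorem for $e^{-\xi}$ times a constant vector field. For $y\in\operatorname{int}C^\vee$, translation by $\epsilon y$ gives
$$f_i(\epsilon\ell_i(y))=\frac{e^{-\epsilon\xi(y)}}{V(\xi)}\int_{\{\ell_i=0,\ \ell_j\ge-\epsilon\ell_j(y)\ \forall j\ne i\}}e^{-\xi}.$$
Differentiating at $\epsilon=0^+$ gives the second identity.

By Pr\'ekopa's theorem, $f_i(c)$ and $\Prob(\ell_i(X)\ge c)$ are log-concave for $c\ge0$. Hence
$$\Prob(\ell_i(X)\ge c)\le e^{-p_ic},\qquad f_i(c)\le p_ie^{-cp_{ii}/p_i}.$$
Integrating gives the two inequalities, the second being trivial if $p_{ii}\le0$.

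If $p_{ii}=p_i^2$, then $f_i$ is exponential and $p_i\beta_i=1$. If this holds for all $i$, then $N=\sum p_i\beta_i=\E\,\xi(X)=n+1$. Conversely, on a simplicial cone the $\ell_i(X)$ are independent exponential variables.
\end{proof}

The inequality $p_{ii}\le p_i^2$ is a form of Minkowski's second inequality, or of the Hodge index theorem. In \S3 we show that
\begin{equation}\label{bformula}
b_{n-1}=\frac{n(n+1)}{24}\big(3q^2+6q+2-Q\big)\Vol(\Delta_\xi)+R_{orb}(k).
\end{equation}
So Lemma \ref{basic} gives the first inequality of Main Theorem \ref{main1}, together with its equality case.

We next recall the minimizer $\xi_c$ of Martelli--Sparks--Yau \cite{MSY}. The function $\log V(\eta)+\eta(u)$ is strictly convex and proper on $\operatorname{int}C$, and we let $\xi_c$ be its minimum point. Write $Y$ for the random point associated with $\xi_c$. The critical point equation is $\E Y=u$, so $\xi_c(u)=n+1$. By homogeneity, $\xi_c$ minimizes $\widehat V$.

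Before treating a general $\xi$, consider $\xi=\xi_c$. Then $\beta_i=1$, so $p_i\le1$ and
$$Q\le\sum p_i^2\le\sum p_i=\frac{q^2}{n+1}.$$
Substituting $q^2/(n+1)$ for $Q$ in \eqref{bformula} produces the constant $c_{q,n}$. If the cone is not simplicial, then some $p_i<1$, so $\sum p_i^2<q^2/(n+1)$ near the ray through $\xi_c$. If it is simplicial, then $\xi_c=\sum\ell_i$ is rational. This recovers the estimate of \cite{LM}, now for all $\Q$-Gorenstein cones.

\begin{remark}
Tipler \cite{Tip} derives a ridge inequality for smooth reflexive polytopes from the Bogomolov--Gieseker inequality, and asks for a convex-geometric proof. His hypothesis implies $p_i\le1/n$ for the cone over the polytope, and his conclusion is $Q\le1/n$. So it follows from Lemma \ref{basic}.
\end{remark}

For a general $\xi$, we compare the cone with an orthant. The next proposition is related to the subspace concentration inequalities for centered polytopes \cite{HL,Wu,FHK}. It treats a whole flag of subspaces at once and needs no centering. The method is that of Knothe's proof of the Brunn--Minkowski inequality \cite{Kn}.

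\begin{prop}\label{flag}
Number the facets so that $p_1\ge p_2\ge\cdots$. There are $y_1,\dots,y_{n+1}>0$ such that
$$\sum_ky_k=q,\qquad\prod_ky_k\ge\frac{V(\xi_c)}{V(\xi)},\qquad\sum_{i\le m}p_i\le\sum_{k\le m}y_k\quad(m\le n+1).$$
\end{prop}

\begin{proof}
\emph{Step 1.} Choose linear coordinates on $M_\R$ such that $\ell_m$ depends only on the first $m$ of them, for each $m\le n+1$. Let $K_m$ be the projection of $C^\vee$ to the first $m$ coordinates. Let $\phi_m$ and $\psi_m$ be the densities of the projections $X_{\le m}$ and $Y_{\le m}$, with $\phi_0=\psi_0=1$. They are log-concave. Define $\alpha_k>0$ by
$$\log\alpha_k=\E\log\frac{\phi_k}{\phi_{k-1}}(X)-\E\log\frac{\psi_k}{\psi_{k-1}}(Y).$$
Since $\E\,\xi(X)=\E\,\xi_c(Y)=n+1$, the product telescopes to $\prod\alpha_k=V(\xi_c)/V(\xi)$.

\smallskip
\emph{Step 2.} Fix $0\le m\le n$. For $x,x'\in\operatorname{int}K_m$, let $T=T_{x,x'}$ be Knothe's map from the law of $X$ conditioned on $X_{\le m}=x$ to the law of $Y$ conditioned on $Y_{\le m}=x'$. For $\epsilon>0$, the map $z\mapsto z+\epsilon T(z)$ is triangular and increasing. It sends the fiber of $C^\vee$ over $x$ into the fiber over $x+\epsilon x'$. Therefore
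$$\phi_m(x+\epsilon x')\ge\int\phi_{n+1}(x,z)\,e^{-\epsilon\xi(x',T(z))}\prod_{k>m}\big(1+\epsilon\,\partial_kT_k(z)\big)\,dz .$$

Now let $(x,z)=X$, and let $x'$ be an independent copy of $Y_{\le m}$. Then $(x',T(z))$ has the law of $Y$. So $\E\,\xi(x',T(z))=q$ and $\E\log\partial_kT_k=\log\alpha_k$. Divide the last inequality by $\phi_m(x)$, take logarithms and average. Jensen's inequality and the convexity of $c\mapsto\log(1+\epsilon e^c)$ give
\begin{equation}\label{lower}
\E\log\frac{\phi_m(x+\epsilon x')}{\phi_m(x)}\ge-\epsilon q+\sum_{k>m}\log(1+\epsilon\alpha_k).
\end{equation}

\emph{Step 3.} Since $\log\phi_m$ is concave and $x'$ is independent of $x$, the left side of \eqref{lower} does not decrease when $x'$ is replaced by its mean $u_{\le m}$. By Jensen's inequality again, it is at most
\begin{align*}
\log\int_{K_m}\phi_m(x+\epsilon u_{\le m})\,dx&\le\log\Prob\big(\ell_i(X)\ge\epsilon\text{ for all }i\le m\big)\\
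&=-\epsilon\sum_{i\le m}p_i+o(\epsilon).
\end{align*}
The last equality is inclusion-exclusion, using that the $\ell_i$ are pairwise linearly independent. Letting $\epsilon\to0$, we obtain
$$\sum_{k>m}\alpha_k\le q-\sum_{i\le m}p_i\qquad(0\le m\le n).$$
Take $y_k=\alpha_k$ for $k\ge2$, and $y_1=q-\sum_{k\ge2}\alpha_k\ge\alpha_1$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
The formulas for $b_{n+1}$ and $b_n$ are proved in \S3. The second inequality is equivalent to
\begin{equation}\label{key}
\sum_ip_i^2\le\frac{q^2}{n+1}\big(1+n(1-\theta)^2\big).
\end{equation}
This is homogeneous in $\xi$, so we may assume $q=n+1$. The function $\varphi(\theta)=\theta^n(n+1-n\theta)$ is strictly increasing on $[0,1]$. Take the $y_k$ of Proposition \ref{flag}, and write $\sum y_k^2=(n+1)(1+n\sigma^2)$ with $0\le\sigma<1$. By Lemma \ref{variance},
$$\varphi(\theta)=V(\xi_c)/V(\xi)\le\prod y_k\le\varphi(1-\sigma),$$
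so $\sigma\le1-\theta$. By Lemma \ref{abel}, $\sum p_i^2\le\sum y_k^2$. This proves \eqref{key}.

If both inequalities of the theorem are equalities, the cone is simplicial. On a simplicial cone, the $p_i$ are the coordinates of $\xi$ in the basis $\ell_i$, and $V(\xi_c)/V(\xi)=\prod p_i$. The equality case then follows from that of Lemma \ref{variance}, applied to $y=p$.
\end{proof}

We finish the section by comparing $\theta$ with
$$\delta=\frac{n+1}{q\max_i\beta_i}\le1 .$$
For the cone over the anticanonical polytope of a toric Fano variety, with $\xi$ the height function, this is the delta invariant \cite{BJ}. In that case $1-Q=2\widehat c_2c_1^{n-2}/c_1^n$.

\begin{prop}\label{delta}
We have $\theta\ge\delta$. The inequality is strict unless $\delta=1$ or all but one of the facets of $C^\vee$ contain a common ray.
\end{prop}

\begin{proof}
Assume $q=n+1$. If $\delta=1$, then $\sum p_i\beta_i=\sum p_i$ forces $\E X=u$, so $\theta=1$. Suppose $\delta<1$. Then $w=u-\delta\,\E X$ lies in $C^\vee$, and $\xi(w)=(n+1)(1-\delta)$. Put
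$$\tau(x)=\max\{c\mid x-cw\in C^\vee\},\qquad\Psi(x)=\delta x+\xi(w)\tau(x)w .$$
The map $\Psi$ is a piecewise linear bijection of $C^\vee$ with Jacobian $\delta^n(\delta+\xi(w))=\varphi(\delta)$. Since $\Prob(\tau(X)\ge c)=e^{-c\xi(w)}$, we have $\E\Psi(X)=u$. The relative entropy of $\Psi(X)$ with respect to $Y$ is therefore
$$\log V(\xi_c)-\log V(\xi)-\log\varphi(\delta)=\log\varphi(\theta)-\log\varphi(\delta),$$
and it is nonnegative.

If it vanishes, then $\xi_c\circ\Psi-\xi$ is constant, so $\tau$ is linear. But $\tau$ vanishes on every facet not containing $w$, so there is only one such facet.
\end{proof}

For the cone over a Delzant polytope, the second exception occurs only for the simplex, which has $\delta=1$.

\section{Euler--Maclaurin computation of the orbifold terms}

Put $\ell_0=-\xi$, $c_0=1$, and $c_i=0$ for $i\ge1$, so that $k\Delta_\xi=\{\ell_i+kc_i\ge0,\ 0\le i\le N\}$. For a ridge $G$ of $\Delta_\xi$ lying on the facets $i$ and $j$, let
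$$\Gamma_G=\{(\eta,\eta')\in(\mathbb C^*)^2\mid\eta^{\ell_i(x)}\eta'^{\,\ell_j(x)}=1\text{ for all }x\in M\}.$$
Its order is the index $m_{ij}$ of $(\ell_i,\ell_j)(M)$ in $\Z^2$. Since $\ell_i$ and $\ell_j$ are primitive, both entries of a nontrivial element differ from $1$. Define
\begin{equation}\label{Rorb}
D_G(k)=\frac1{m_{ij}}\sum_{\substack{(\eta,\eta')\in\Gamma_G\\ \ne(1,1)}}\frac{\eta^{-kc_i}\eta'^{-kc_j}}{(1-\eta)(1-\eta')},\qquad R_{orb}(k)=\sum_GD_G(k)\Vol(G).
\end{equation}

We use the local formula of Berline and Vergne \cite{BV}. Fix a rational scalar product. They attach to each rational affine cone $\mathfrak a$ in a rational quotient of $M_\R$ an analytic germ $\mu(\mathfrak a)$. It is invariant under lattice translations and equals $1$ in dimension zero. It satisfies the identity of meromorphic germs
$$\sum_{x\in\mathfrak a\text{ integral}}e^{\zeta(x)}=\sum_F\mu(\mathfrak t(\mathfrak a,F))(\zeta)\int_Fe^{\zeta}.$$
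Here $F$ runs over the faces of $\mathfrak a$, $\mathfrak t(\mathfrak a,F)$ is the transverse cone along $F$, and $\zeta$ is projected orthogonally to $F^\perp$ when inserted in $\mu$. Every rational polytope $\Delta$ then satisfies
$$\#(\Delta\cap M)=\sum_F\mu(\mathfrak t(\Delta,F))(0)\Vol(F).$$

For $k\Delta_\xi$, the faces of codimension at least three contribute $O(k^{n-2})$. The transverse cone along a facet is a half-line with integral endpoint. At $\zeta=-z\ell_i$ its germ is
$$\frac1{1-e^{-z}}-\frac1z=\frac12+\frac z{12}+\cdots.$$
The top facet has volume $(n+1)\Vol(\Delta_\xi)$, and the other facets have total volume $q(n+1)\Vol(\Delta_\xi)$. This gives $b_{n+1}$ and $b_n$.

For the transverse cone along a ridge $G$, take $\zeta=-z\ell_i-z'\ell_j$, and divide the identity by the value of $e^\zeta$ at the vertex. The lattice sum becomes
$$\frac1{m_{ij}}\sum_{(\eta,\eta')\in\Gamma_G}\frac{\eta^{-kc_i}\eta'^{-kc_j}}{(1-\eta e^{-z})(1-\eta'e^{-z'})}.$$
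The two-dimensional face contributes $1/(m_{ij}zz')$. The edge on the $i$th facet contributes
$$\frac1{m_{ij}z'}\Big(\frac12+\frac1{12}\Big(z+z'\frac{\langle\ell_i,\ell_j\rangle}{|\ell_i|^2}\Big)+\cdots\Big),$$
and the other edge contributes the symmetric expression. Comparing terms of degree zero, we get
$$\mu(0)=\frac1{m_{ij}}\Big(\frac14-\frac{\langle\ell_i,\ell_j\rangle}{12|\ell_i|^2}-\frac{\langle\ell_i,\ell_j\rangle}{12|\ell_j|^2}\Big)+D_G(k).$$

Let $\kappa=n(n+1)\Vol(\Delta_\xi)$. For $i,j\ge1$, put $w_{ij}=\kappa p_{ij}$ and $w_{0i}=w_{i0}=\kappa p_i$, and put $w_{00}=\kappa$. Then $w_{ij}=\Vol(G)/m_{ij}$ for each ridge $G$. For the ridges on the top facet, this is the formula for the volume of the pyramid $H_i$. By \eqref{rel}, $\sum_{j\ge0}w_{ij}\ell_j=0$ for every $i\ge0$. Taking the scalar product with $\ell_i/|\ell_i|^2$ removes the metric from the sum over ridges:
\begin{align*}
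b_{n-1}-R_{orb}(k)&=\frac14\sum_{i<j}w_{ij}+\frac1{12}\sum_iw_{ii}=\frac18\sum_{i,j}w_{ij}-\frac1{24}\sum_iw_{ii}\\
&=\kappa\Big(\frac{(1+q)^2}8-\frac{1+Q}{24}\Big).
\end{align*}
This is \eqref{bformula}.

\begin{remark}
For the cones of \cite{LM}, only the ridges on the top facet contribute to $R_{orb}$. We then obtain the root-of-unity term of \cite{LM}, but with the numerator $-\eta^{k+1}$ in place of the printed $1-\eta^{k+1}$. For $n\ge2$ the extra summand should be omitted. This can be checked on the orthant with $\xi=(1,m,m)$, where $\sum_k n_\xi(k)x^k=(1-x)^{-2}(1-x^m)^{-2}$.
\end{remark}

Now let $C^\vee$ be the cone over $P\times\{1\}$ with $P$ reflexive, and let $\xi$ be the height function. Then $u=(0,1)\in M$ and $q=1$. The ridges on the top facet have index $1$. On any other ridge, taking $x=u$ gives $\eta\eta'=1$, so
$$m_{ij}D_G=\sum_{\eta^{m_{ij}}=1,\ \eta\ne1}|1-\eta|^{-2}=\frac{m_{ij}^2-1}{12}.$$
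From $L_P(k)=n_\xi(k)-n_\xi(k-1)$ we get $a_{n-2}=(n-1)b_{n-1}-\frac{n(n-1)}3\Vol(P)$. Hence
\begin{equation}\label{S}
a_{n-2}=\frac{n(n-1)}{24}(2+S)\Vol(P),\qquad S=1-Q+2\sum_{i<j}(m_{ij}^2-1)p_{ij}.
\end{equation}
In particular, every reflexive polytope satisfies
\begin{equation}\label{reflexive}
a_{n-2}\ge\frac{n(n-1)}{24(n+1)}\big(3n+2-n(1-\theta)^2\big)\Vol(P).
\end{equation}

\section{Proof of the theorem for reflexive polytopes}

We keep the setting of \eqref{S} and identify $P$ with $C^\vee\cap\{\xi=1\}$. Number the facets so that $p_1\ge p_2\ge\cdots$; recall that $\sum p_j=1$. Put $x_i=1/s_i$, so that
$$1-x_1-\dots-x_k=x_1\cdots x_k .$$

The next lemma adapts two known arguments. One is the product-sum inequality for lattice simplices, in the form given by Averkov \cite{Av}. The other is Soundararajan's treatment of Egyptian fractions \cite{So}. The bound $p_i\beta_i\le1$ is what lets us pass from simplices to arbitrary polytopes.

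\begin{lemma}\label{sylvester}
For $k\le n$ we have $p_1+\dots+p_k\le x_1+\dots+x_k$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{ps}
p_1\cdots p_k\le1-p_1-\dots-p_k\qquad(k\le n).
\end{equation}
For $z\in\R^k$ write $Z=\sum z_i$. The symmetric convex body $\{|z_i-p_iZ|<p_i,\ i\le k\}$ has volume $2^kp_1\cdots p_k/(1-p_1-\dots-p_k)$. If \eqref{ps} fails, Minkowski's theorem gives a nonzero integral point $z$ in it, and we may take $Z\ge0$. As $Z=0$ would force $z=0$, we have $Z\ge1$. So $1\le z_i<(Z+1)p_i$ for $i\le k$, and $Z\ge k$.

The forms $v_j=\ell_j-\xi$ are the vertices of the polar polytope, and $\sum p_jv_j=0$. With $z_j=0$ for $j>k$, the lattice point
$$-\sum z_iv_i=\sum_j\big((Z+1)p_j-z_j\big)v_j$$
is a convex combination of all the vertices with positive weights. It is therefore an interior lattice point of the polar polytope, so it is $0$. Thus $\sum z_i\ell_i=Z\xi$. Taking expectations and using Lemma \ref{basic},
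$$(n+1)Z=\sum z_i\beta_i\le\sum z_i/p_i<k(Z+1)\le nZ+Z,$$
a contradiction.

Now let $k$ be the least index for which the lemma fails. By \eqref{ps}, $p_1\cdots p_k<x_1\cdots x_k$. Take the largest $l\le k$ with $p_l\cdots p_k<x_l\cdots x_k$. Then $p_l\cdots p_j<x_l\cdots x_j$ for all $l\le j\le k$. Since the $p_i$ decrease, summation by parts gives
$$\sum_{i=l}^k(x_i-p_i)\ge\sum_{i=l}^kp_i\log\frac{x_i}{p_i}\ge0 .$$
Adding the inequality of the lemma for $l-1$ contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Put $s=s_{n-1}\ge7$, so that $t=s_1\cdots s_{n-1}=s(s-1)\ge42$. Put
$$S_n=1-\sum_{i<n}x_i^2+t^{-2}.$$
We assume $S\le S_n$, and show that $P$ is the stated simplex and that $S=S_n$.

\smallskip
\emph{Step 1: the $n-1$ largest facets.} For $k<n$, let $d_k=\sum_{i\le k}(x_i-p_i)\ge0$ and $\eta_k=2x_k/(t+2)\le x_k/22$. We claim that $d_k<\eta_k$.

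First we check that
\begin{equation}\label{eta}
\eta_k(x_k-x_{k+1}-\eta_k)>t^{-2}.
\end{equation}
If $k=n-1$, then $x_{k+1}\le x_k/6$. The left side exceeds $3/(2s^2(t+2))$, which is at least $t^{-2}$ because $s^2-4s-1\ge0$. If $k<n-1$, then $x_{k+1}\le2x_k/3$ and $s_k^2\le2s$. The left side exceeds $1/(4s(t+2))$, which is at least $t^{-2}$ because $t\ge6s$.

Suppose $d_k\ge\eta_k$. In the vector $(x_1,\dots,x_n,t^{-1}-x_n)$, move the amount $\eta_k$ from the $k$th entry to the next. By Lemma \ref{sylvester}, the partial sums of the new vector still dominate those of $p$. Lemma \ref{abel} and \eqref{eta} then give
$$Q\le\sum p_j^2<\sum_{i<n}x_i^2+t^{-2}-2t^{-2}=1-S_n .$$
Since $S\ge1-Q$, this contradicts $S\le S_n$ and proves the claim.

Put $\gamma_i=1-s_ip_i$ for $i<n$, and $r=\sum_{j\ge n}p_j$. The claim gives
\begin{equation}\label{small}
\gamma_i<\frac2{t+2}\le\frac1{22},\qquad r=\frac1t+d_{n-1}<\frac9{7t}.
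\end{equation}

\emph{Step 2: coordinates.} The form
$$\lambda=t\Big(\xi-\sum_{i<n}x_i\ell_i\Big)$$
is integral, and $\lambda(u)=1$. Since $\sum_{i<n}t/s_i=t-1$, we have $t/s_i\equiv-1\pmod{s_i}$. So the forms $\mu_i=(\ell_i-\lambda)/s_i$ are integral, and $\xi=\lambda+\sum\mu_i$.

By \eqref{small}, $x_i<(1+2/t)p_i$. As $\sum p_j\ell_j=1$ on $P$, we get $\lambda>-2$ on $P$. If $\lambda=-1$ at a vertex, then $\ell_i\ge s_i-1$ there, and $\sum_{i<n}x_i\ell_i\ge\frac12+\frac23+\frac67$, which is incompatible with $\lambda=-1$. Hence $\lambda\ge0$ on $P$. Put $y_0=\lambda/t$ and $y_i=x_i\ell_i$ for $0<i<n$. These forms are nonnegative on $C^\vee$, and their sum is $\xi$.

No $\mu_i$ is the zero form. Otherwise $\xi=\sum_{j<n}x_j\ell_j+\ell_i/t$, and taking expectations would give
$$n+1\le\Big(1+\frac2t\Big)\Big(n-1+\frac16\Big),$$
which is false because $t\ge2n$. Since $\mu_i$ vanishes at the interior point $u$, it is at least $1$ at some vertex of $P$. At that vertex $y_i=1$ and the other $y$'s vanish. Conversely, a lattice point of $P$ with $\lambda=0$ has one $\mu_i$ equal to $1$ and the others equal to $0$.

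Let $e$ generate the common kernel of $\lambda$ and the $\mu_i$ in $M$. The face $P\cap\{y_i=1\}$ is a segment $[w_i,w_i+h_ie]$ with $h_i\in\Z_{\ge0}$. The vectors $w_1,\dots,w_{n-1},u,e$ form a basis of $M$, with dual basis $\mu_1,\dots,\mu_{n-1},\lambda,z$ for some form $z$. The face $F=C^\vee\cap\{\lambda=0\}$ is
$$F=\Big\{\lambda=0,\ \mu_i\ge0,\ 0\le z\le\sum h_i\mu_i\Big\}.$$
Put $A=\sum_{0<i<n}h_i$. Then $F$ is a facet if $A>0$, and a ridge if $A=0$.

The cones $G_-=\operatorname{cone}(w_i)_i$ and $G_+=\operatorname{cone}(w_i+h_ie)_i$ are ridges of $C^\vee$. If $A>0$, let $\ell_\pm$ be the normal of the facet other than $F$ through $G_\pm$. If $A=0$, let $\ell_\pm$ be the normals of the two facets through $F$; then $\lambda$ is a positive combination of them. In both cases, $\ell_\pm(u)=1$ gives
$$\ell_-=\lambda+a_-z,\qquad\ell_+=\lambda+a_+\Big(\sum h_i\mu_i-z\Big),\qquad a_\pm\in\Z_{>0}.$$
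So the length $h(y)$ of the fiber of $C^\vee$ over $y=(y_0,\dots,y_{n-1})$ is at most
$$\widehat h(y)=\frac{\ell_+}{a_+}+\frac{\ell_-}{a_-}=h_0y_0+\sum_{0<i<n}h_iy_i,\qquad h_0=t\Big(\frac1{a_+}+\frac1{a_-}-\sum_{0<i<n} x_ih_i\Big).$$
In the coordinates $(y,z)$, the density of $X$ is $e^{-\sum y_i}/W$, where
\begin{equation}\label{W}
W=\int h(y)e^{-\sum y_i}\,dy\le A+\max(h_0,0).
\end{equation}

\emph{Step 3: a common estimate.} Evaluating $\sum p_j\ell_j=\xi$ at $w=w_i$ or $w=w_i+h_ie$ gives
\begin{equation}\label{gamma}
\gamma_i=\sum_{j\ge n}p_j\ell_j(w)\ge0 .
\end{equation}
Put $\gamma=\sum_{i<n}\gamma_i$. If $j\ge n$ and the $j$th facet does not contain $F$, then $\ell_j\ge1$ at one of these points, so $p_j\le\gamma$. By \eqref{small} and $x_i^2\ge s^{-2}\ge6/(7t)$,
$$\sum_{i<n}(x_i^2-p_i^2)=\sum_{i<n}x_i^2\gamma_i(2-\gamma_i)\ge\frac{5\gamma}{3t}.$$
Using $p_{ii}\le p_i^2$ for $i<n$, we obtain
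\begin{equation}\label{master}
S-S_n\ge\frac{5\gamma}{3t}-\sum_{j\ge n}p_{jj}+2\sum_{i<j}(m_{ij}^2-1)p_{ij}-\frac1{t^2}.
\end{equation}

\emph{Step 4: the case $A>0$.} Here $\lambda$ is one of the normals $\ell_j$ with $j\ge n$, and we use it as an index. The ridges contained in $F$ lie on the facets with normals $\ell_\pm$ or $\ell_i$, $i<n$. Reading off the densities, we have
$$p_\lambda=\frac A{tW},\qquad p_{\lambda\pm}=\frac1{ta_\pm W}.$$
Evaluate $\sum_jp_{\lambda j}\ell_j=p_\lambda\xi$ at a vector with $y=(1,0,\dots,0)$. This gives
$$p_{\lambda\lambda}=\frac{A-h_0}{t^2W}.$$

We now bound $A$ in terms of $\gamma$. The facets with $\ell_j(e)<0$ form the upper boundary of $C^\vee$ over its projection to $y$-space. Hence
$$\sum_{\ell_j(e)<0}p_j|\ell_j(e)|=\E\frac1{h(y(X))}\ge\frac1{\E\,\widehat h(y(X))}.$$
For these facets, $\ell_j(w_i)\ge h_i|\ell_j(e)|$. So \eqref{gamma} gives $\gamma\ge A/\E\,\widehat h(y(X))$.

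For $0<i<n$ we have $\E\,y_i(X)\le x_i/p_i\le2$. We also have $\E\,y_i(X)\ge1$, because $\Prob(X\in C^\vee+cw_i)=e^{-c}$. It follows that $\E\,y_0(X)\le2$. Therefore
$$0<\frac A{A+\max(h_0,0)}\le2\gamma<\frac{4(n-1)}{t+2}<\frac12 .$$
In particular $h_0>A$, and \eqref{W} gives
$$-t^2p_{\lambda\lambda}\ge\frac{h_0-A}{h_0+A}\ge1-4\gamma .$$
The other facets with $j\ge n$ satisfy $\sum p_{jj}\le\sum p_j^2\le r\gamma$. By \eqref{master},
$$S-S_n\ge\Big(\frac53-\frac97-\frac4t\Big)\frac\gamma t>0 .$$
So this case does not occur.

\smallskip
\emph{Step 5: the case $A=0$.} The ridge $F$ has index $m=a_++a_-$. Put $\nu=h_0/W$, which is at least $1$ by \eqref{W}. Reading off the densities, we have
$$p_{+-}=\frac1{tmW}=\frac{\nu a_+a_-}{t^2m^2},\qquad p_\pm\le\frac1{a_\pm W}=\frac{\nu a_\mp}{tm}.$$

If $m\ge3$, then $2(m^2-1)p_{+-}\ge32/(9t^2)$, while $\sum_{j\ge n}p_{jj}\le r^2<2/t^2$. So \eqref{master} gives $S>S_n$, a contradiction.

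Hence $a_+=a_-=1$. Then $2(m^2-1)p_{+-}=3\nu/(2t^2)$ and
$$\sum_{j\ge n}p_{jj}\le r\Big(\frac\nu{2t}+\gamma\Big).$$
We have $r=1/t+d_{n-1}$ and $d_{n-1}=\sum x_i\gamma_i\le\gamma/2$. So \eqref{master} yields
$$S-S_n\ge\Big(\frac53-\frac97-\frac14\Big)\frac\gamma t+\frac{\nu-1}{2t}\Big(\frac3t-r\Big).$$
Both terms are nonnegative, so $\nu=1$. Thus equality holds in \eqref{W}, and
$$P=\{\xi=1,\ \ell_1,\dots,\ell_{n-1}\ge0,\ |z|\le\lambda\}.$$
The functions $\ell_1,\dots,\ell_{n-1},z$ are affine lattice coordinates on $\{\xi=1\}$, and in these coordinates $P$ is the stated simplex.

Conversely, this simplex is reflexive, with interior point $(1,\dots,1,0)$ and $p=(x_1,\dots,x_{n-1},\frac1{2t},\frac1{2t})$. It has $p_{ij}=p_ip_j$ for all $i,j$. The ridge $F$ has index $2$, and the other ridges have index $1$ because the $s_i$ are pairwise coprime. So \eqref{S} gives $S=S_n$.
\end{proof}

\section{The lower order terms}

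For projective space, $L_P(k)/\Vol(P)=\prod_{i=1}^n(k+\frac i{n+1})$. It is natural to ask whether every balanced reflexive polytope satisfies
\begin{equation}\label{allk}
L_P(k)\ge\Vol(P)\prod_{i=1}^n\Big(k+\frac i{n+1}\Big).
\end{equation}
For $k=0$ this is a theorem of Berman and Berndtsson \cite{BB}. For Delzant polytopes and large $k$ it follows from Main Theorem \ref{main1} and its equality case. It can fail in between.

\begin{example}
Let $P\subset\R^4\times\R^4\times\R$ be given by
$$|\tau|\le1,\qquad x_i,x_i'\ge-1,\qquad\sum x_i\le1+4\tau,\qquad\sum x_i'\le1-4\tau .$$
It is the anticanonical polytope of $\mathbb P(\mathcal O\oplus\mathcal O(4,-4))$ over $\mathbb P^4\times\mathbb P^4$, so it is Delzant and reflexive. The slice at height $\tau$ is a product of two simplices of sizes $5\pm4\tau$. Its volume is even in $\tau$ and its barycenter is odd in $\tau$, so $P$ is balanced. We have
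$$L_P(1)=126^2+2\cdot715\cdot5=23026,$$
$$\Vol(P)=\frac1{576}\int_{-1}^1(25-16\tau^2)^4\,d\tau=\frac{12477727}{18144}>687.7 .$$
Since $\prod_{i=1}^9(1+\frac i{10})>33.52$, the right side of \eqref{allk} at $k=1$ exceeds $23051$.
\end{example}

One can also compare the two sides of \eqref{allk} coefficient by coefficient.

\begin{prop}
The comparison of the coefficients of $k^{n-j}$ in \eqref{allk} holds for all balanced reflexive polytopes, in all dimensions, if and only if $j\le3$.
\end{prop}

\begin{proof}
The cases $j=0,1$ are equalities, and $j=2$ is \eqref{reflexive} with $\theta=1$. By Ehrhart reciprocity, $L_P$ is an even or odd function of $k+\frac12$. Hence
$$a_{n-3}=\tfrac{n-2}2a_{n-2}-\tfrac{n(n-1)(n-2)}{24}a_n,$$
which gives $j=3$.

Let $b\ge4$ be even. Put $g=b$ if $4\mid b$, and $g=b/2$ otherwise. Let $d=n+1>2b$ be a multiple of $g$. In the lattice $\{x\in\Z^d: g\mid x_1+\dots+x_b\}$, the simplex $P=\{x\ge0,\ \sum x_i=d\}$ is reflexive and balanced with respect to $(1,\dots,1)$. The difference of the two sides of \eqref{allk} is the coefficient of $x^{dk}$ in
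$$\frac1g\sum_{\omega^g=1,\ \omega\ne1}(1-x)^{b-d}(1-\omega x)^{-b}.$$
Its leading term is a positive multiple of $k^{n-b}\sum_{\omega\ne1}(1-\omega)^{-b}$. Here
$$\sum_{\omega\ne1}(1-\omega)^{-b}=(-1)^{b/2}\sum_{l=1}^{g-1}(-1)^{lb/g}\Big(2\sin\frac{\pi l}g\Big)^{-b}.$$
For $g=b/2$, every term is negative. For $g=b$, the terms are symmetric about $l=b/2$. Up to that point they alternate in sign and decrease in size, starting with a negative one, so the sum is again negative.

The comparison thus fails for $j=b$. By the symmetry in $k+\frac12$, it also fails for $j=b+1$.
\end{proof}

\section{Appendix: standard inequalities}

\subsection{Log-concave densities}
Pr\'ekopa's theorem \cite{Pr} says that every marginal of a log-concave function is log-concave.

Given two log-concave probability densities, \emph{Knothe's map} $T$ \cite{Kn} is defined on the interior of the support of the first by matching conditional distribution functions, one coordinate at a time. It carries the first measure to the second. The component $T_k$ depends only on the first $k$ variables, and is strictly increasing and $C^1$ in the $k$th. The derivative $\partial_kT_k(z)$ is the quotient of the two conditional densities of the $k$th coordinate, taken at $z$ and at $T(z)$. The change of variables formula for such triangular maps follows from Fubini's theorem.

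\subsection{Two inequalities for finite sequences}

\begin{lemma}\label{abel}
Let $p_1\ge p_2\ge\dots\ge0$ and $y_1,y_2,\dots$ be finitely supported sequences with $\sum_{i\le m}p_i\le\sum_{i\le m}y_i$ for all $m$. Then $\sum p_i^2\le\sum y_i^2$.
\end{lemma}

\begin{proof}
Summation by parts gives $\sum p_i^2\le\sum p_iy_i$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The following refinement of the arithmetic-geometric mean inequality is known (see e.g.\ \cite{Ro}). We include a proof.

\begin{lemma}\label{variance}
Let $y_1,\dots,y_{n+1}>0$ satisfy $\sum y_k=n+1$ and $\sum y_k^2=(n+1)(1+n\sigma^2)$, with $\sigma\ge0$. Then $\sigma<1$ and
$$\prod y_k\le(1-\sigma)^n(1+n\sigma).$$
Equality holds if and only if $y$ is a permutation of $(1-\sigma,\dots,1-\sigma,1+n\sigma)$.
\end{lemma}

\begin{proof}
Since $\sum y_k^2<(n+1)^2$, we have $\sigma<1$. We may assume $\sigma>0$. The Cauchy--Schwarz inequality, applied to $y_k-1=-\sum_{j\ne k}(y_j-1)$, gives $y_k\le1+n\sigma$.

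Let $\pi$ be the quadratic polynomial that agrees with $\log$ to first order at $1-\sigma$ and in value at $1+n\sigma$. The third derivative of $\log$ is positive. So the interpolation error formula gives $\log\le\pi$ on $(0,1+n\sigma]$, with equality only at the two nodes. The sum $\sum\pi(y_k)$ depends only on $\sum y_k$ and $\sum y_k^2$, so it equals $n\log(1-\sigma)+\log(1+n\sigma)$.
\end{proof}

\end{document}
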